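# Endurance threshold of pinned elastic systems under cyclic variations of stiffness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pinned elastic medium can creep below its depinning force $f_c$ if its stiffness is cycled between two values $k_S<k_L$. Ferrero and Jagla found numerically that this happens above a threshold $f_0<f_c$, and calculated $f_0$ in mean field for $k_S=0$. We prove that the window $f_0<f<f_c$ stays open for arbitrarily large lattice interfaces, in any dimension and for any amplitude, waveform and period. The proof applies to narrow pinning wells of which a positive fraction, however small, has uniformly distributed strengths. It gives $c\varepsilon\le f_c-f_0\le\varepsilon f_c$, where $\varepsilon=1-k_S/k_L$ and $c>0$ does not depend on system size. We also solve the mean-field model with identical wells at every amplitude. There the window opens only as $\varepsilon^2$, and it stops widening altogether below a finite value of $k_S$.

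## I. Introduction

Hillslopes move slowly even when they are too gentle to slide, and experiments show that temperature cycles can sustain such motion [1]. The idea that a periodic change in a body can rectify gravity into a steady descent goes back to Moseley [2]. Blanc, Pugnaloni and Géminard developed it for a chain of frictional blocks [3].

Ferrero and Jagla [4] brought this mechanism to the theory of depinning and yielding. They cycled the elastic constant of a disordered medium and observed a finite advance per cycle $\Delta X$ between a new threshold $f_0$ and the critical force $f_c$. Their evidence in two dimensions is numerical. Their analytical solution covers a fully connected model whose stiffness drops to zero in each cycle. They suggested that $f_0<f_c$ for every nonzero amplitude, and that the transition at $f_0$ has the exponents of the one at $f_c$. A similar threshold has since been reported in simulations of fatigue cracks [5].

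We know of no proof that the window survives in a large lattice, and of no theory for its width. The mathematical literature on interfaces establishes pinning at small force and motion at large force [6–8]. The present question requires showing that two thresholds, neither of them known explicitly, are different. Small amplitudes deserve particular attention, because weather changes the stiffness of a soil without removing it.

Here we answer this question for elastic interfaces in narrow wells. Section II isolates the mechanism and Sec. III defines the model. Section IV proves that the window is open, with a width proportional to the amplitude. Section V gives the complete solution of the mean-field model of Ref. [4]. Sections VI and VII discuss the results and their limits. The appendices contain the remaining derivations.

## II. A single site under a change of stiffness

Consider a site held in a well at $x$, pushed by a force $f$ and tied by a spring to a fixed point $X$. Its load is $F=f+k(X-x)$. The loads at the two extremes of the cycle are related by

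$$F^S=(1-\varepsilon)F^L+\varepsilon f,\qquad \varepsilon=1-k_S/k_L. \tag{1}$$

Softening therefore draws every load toward $f$. A well of strength $s>f$ that holds at $k_L$ also holds at $k_S$. A well with $s<f$ holds through the cycle only if

$$F^L\le\frac{s-\varepsilon f}{1-\varepsilon}<s. \tag{2}$$

Cycling thus weakens the weak wells by an amount of order $\varepsilon$. The difficulty in an extended system is that the threshold might be set by the strong wells alone. Most of Sec. IV is devoted to excluding this.

## III. Framework and modeling

We take $N$ sites on a periodic $d$-dimensional lattice, with positions $x_i$ and loads

$$F_i=f+k\nabla^2x_i,\qquad \nabla^2x_i=\sum_jJ_{ij}(x_j-x_i).$$

The couplings are nonnegative, symmetric and translation invariant, with $\sum_jJ_{ij}=1$. We require $J_{ij}\ge J_0>0$ when $i$ and $j$ are equal or nearest neighbors, with $J_0$ independent of $N$. The diagonal term does not enter the load and only sets the relaxation step. Long-range couplings are allowed. So is the fully connected case $J_{ij}=1/N$, for which all our estimates hold with $J_0=1/2$.

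The disorder consists of narrow wells [4,9]. Each site has its own Poisson process of wells, of unit density. Each well has an independent strength $s\in(0,1]$ with law $\mu$. We write $\phi_i(y)=s$ if site $i$ has a well of strength $s$ at $y$, and $\phi_i(y)=0$ otherwise. As is customary [10], the landscape is repeated with period $M$ along the direction of motion, so that each sample has a definite threshold.

At each time step all sites move in parallel toward their targets

$$w_i=f/k+\sum_jJ_{ij}x_j .$$

A site stops at the first well $y$ on its way, its present position included, for which $k|w_i-y|\le s$. If there is none, it stops at $w_i$. Sites can thus move backward and can rest between wells. This is the narrow-well rule of Ref. [4], extended to a lattice and to unequal strengths.

A *protocol* is any periodic sequence $k(t)\in[k_S,k_L]$ that attains both extremes, with $0<k_S<k_L$. Its period is arbitrary, so arbitrarily slow cycles are included. The drive $f$ is nonnegative.

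A *barrier* is a configuration with $F_i\le\phi_i(x_i)$ at every site. At stiffness $k_L$, a barrier exists exactly when $f$ does not exceed

$$\mathcal F=\max_x\min_i\,[\phi_i(x_i)-k_L\nabla^2x_i]. \tag{3}$$

## IV. Results for elastic surfaces

**Theorem 1.** *In every sample and for every protocol, the advance per cycle $\Delta X$ exists and is independent of the initial configuration. It is zero below a threshold $f_0$ and positive above it. At constant stiffness $k_L$ the threshold is $f_c=\mathcal F$, and*

$$(1-\varepsilon)f_c\le f_0\le f_c .$$

The proof is in Appendix A. Our main result is that the second inequality is strict, uniformly in the size of the system.

**Theorem 2.** *Suppose that $\mu(ds)\ge\theta\,ds$ on $[0,1]$ for some $\theta>0$. Let $M\ge N^3$ and $\ln M=o(N)$. There are constants $c,C>0$, depending only on $k_L$, $\theta$ and $J_0$, with the following property. For large $N$ and any $\varepsilon\in(0,1)$, with probability at least $1-C/(\varepsilon\ln N)$, all protocols between $k_S$ and $k_L$ satisfy*

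$$c\,\varepsilon\le f_c-f_0\le\varepsilon f_c. \tag{4}$$

The hypothesis allows a fraction $1-\theta$ of the wells to be identical. The lower bound on $M$ prevents a single configuration from sensing the periodicity. In the rest of this section $k$ stands for $k_L$.

### A. Cycling removes weak wells

The only information we need about the dynamics is the following lemma, proved in Appendix A.

**Lemma 1.** *If $\Delta X=0$, there is a configuration in which each site either has $F_i^L\le0$, or sits in a well of strength $s\ge\max(F_i^L,F_i^S)$.*

Fix a level $f_1\in[0,1]$, to be chosen later. By hypothesis we can split the wells into two independent Poisson families, one of which has intensity $\theta\,ds$ on $[0,f_1]$. In this family we replace $s$ by

$$\tilde s=\frac{s-\varepsilon f_1}{1-\varepsilon},$$

and we delete the well if $\tilde s\le0$. This map multiplies the uniform intensity on $[0,f_1]$ by $1-\varepsilon$. The new landscape is therefore Poisson with intensity $\mu_\varepsilon$, where

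$$\mu_\tau=\mu-\tau\theta\,\mathbf 1_{[0,f_1]}\,ds .$$

Let $\tilde{\mathcal F}$ be its static threshold (3). If the cycled system is arrested at some $f\ge f_1$, Eq. (2) shows that the configuration of Lemma 1 is a barrier in the new landscape. Hence, for all protocols at once,

$$f_0\le\max(f_1,\tilde{\mathcal F}). \tag{5}$$

It remains to show that removing weak wells lowers the static threshold.

### B. Response of the threshold to an added well

In this subsection and the next, $\mu$ may be any finite intensity on $[0,2]$. Clamp one site $j$ at position $u$, and define the least load that the other sites can leave on it:

$$\Lambda(u)=\min\{F_j:\ x_j=u,\ F_i\le\phi_i(x_i)\text{ for all }i\ne j\}.$$

The constraint set is closed, and it contains the solution of $F_i=0$ for $i\neq j$. Since $\sum_iF_i=Nf$, all loads are bounded on the part of it where $F_j\le Nf$. Compactness then shows that this minimum and the next one are attained. Let

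$$m=\min_u\Lambda(u),\qquad \mathcal N(v)=\big|\{u\in[0,M):\Lambda(u)\le m+v\}\big|,$$

where $|\cdot|$ denotes length. These quantities do not depend on the wells of site $j$. They have two useful properties.

First, moving $x_j$ backward by a distance $y$ does not increase the other loads, and it raises $F_j$ by at most $ky$. Starting from a minimizer, we obtain

$$\mathcal N(v)\ge v/k\qquad(0\le v\le2). \tag{6}$$

Second, we use statistical tilt symmetry [11]. Let $\psi$ solve $k\nabla^2\psi_i=Nf\delta_{ij}-f$, which is possible because the right side sums to zero. The substitution $x\to x+\psi$ removes the drive from all sites and adds $Nf$ to the load of $j$. It also translates the wells of each site, which preserves their law. Thus, for any real $f$,

$$(m,\mathcal N)\text{ at drive }f\ \overset{\rm law}{=}\ (m+Nf,\mathcal N)\text{ at drive }0. \tag{7}$$

Write $\bar{\mathcal F}(\mu,M)=\mathbb E\mathcal F$. The perturbation formula for Poisson processes [12] states that the derivative of a bounded observable's mean with respect to the intensity is the mean effect of adding one point. So a change $\delta\mu$ produces a first-order change $\int K(s)\,\delta\mu(ds)$ in $\bar{\mathcal F}$, with

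$$K(s)=N\int_0^M du\;\mathbb E\big[\mathcal F(\text{with a well }(u,s)\text{ added at }j)-\mathcal F\big].$$

The difference in brackets is the length of the set of drives for which there is no barrier but $\Lambda(u)\le s$.

There is no barrier exactly when $m>0$ and no well $(y,s')$ of site $j$ has $\Lambda(y)\le s'$. Given the wells of the other sites, the latter event has probability $e^{-n(m)}$, where

$$n(m)=\int\mu(ds)\,\mathcal N(s-m).$$

The positions $u$ with $\Lambda(u)\le s$ have total length $\mathcal N(s-m)$. Finally, Eq. (7) converts $N\int df$ into $\int dm$. We obtain the exact formula

$$K(s)=\mathbb E\int_0^\infty dm\;\mathcal N(s-m)\,e^{-n(m)}. \tag{8}$$

Here $m$ has become an integration variable, and the average is over the random function $\mathcal N$.

Because of Eq. (6), weak wells matter provided that $e^{-n(m)}$ is not too small at values of $m$ below $f_c$. A sum rule provides this control.

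### C. A sum rule

Assume that $\mu$ has a smooth density supported in $[0,2)$. Multiplying all positions and all strengths by $\lambda$ multiplies $\mathcal F$ by $\lambda$, so

$$\lambda\bar{\mathcal F}(\mu,M/\lambda)=\bar{\mathcal F}\big(\lambda^{-2}\mu(\cdot/\lambda),M\big).$$

Differentiation at $\lambda=1$ gives

$$\bar{\mathcal F}-M\partial_M\bar{\mathcal F}=\int ds\,K(s)\,[-(s\mu)'-\mu].$$

We insert Eq. (8) and integrate by parts in $s$. Since $\mathcal N$ is nondecreasing and vanishes for negative arguments,

$$-\int ds\,\mathcal N(s-m)(s\mu)'=\int s\,\mu(s)\,d\mathcal N(s-m)\ge-m\,n'(m).$$

A second integration by parts gives $-\int_0^\infty m\,n'e^{-n}dm=\int_0^\infty(1-e^{-n})\,dm$. Therefore

$$\bar{\mathcal F}-M\partial_M\bar{\mathcal F}\ge\int_0^\infty[1-Q(m)]\,dm,\qquad Q(m)=\mathbb E\big[(1+n(m))e^{-n(m)}\big]. \tag{9}$$

The derivative with respect to $M$ is removed by the first of the next two lemmas. Both are proved in Appendix B.

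**Lemma 2.** *Let $M\ge N^3$ and $M',M''\in[M,eM]$. For large $N$, uniformly in the intensity on $[0,2]$,*

$$\mathbb E\,|\mathcal F_{M'}-\mathbb E\mathcal F_{M''}|=O(1/\ln N).$$

**Lemma 3.** *For the model of Sec. III with $\ln M=o(N)$, there is $\delta=\delta(k,J_0)>0$ such that $\mathbb Ef_c\le1-\delta$ for large $N$.*

From now on we average $\bar{\mathcal F}$, $K$ and $Q$ over periods $M'\in[M,eM]$, with $\ln M'$ uniform. Call the averaged threshold $\Phi(\mu)$. The derivative term in Eq. (9) averages to $\bar{\mathcal F}(\mu,eM)-\bar{\mathcal F}(\mu,M)$, so Lemma 2 gives

$$\int_0^\infty[1-Q(m)]\,dm\le\Phi(\mu)+O(1/\ln N). \tag{10}$$

### D. The window is open

Let $\mu$ now be the law in Theorem 2, and put $\bar f=\Phi(\mu)\le1-\delta$. Define $\gamma>0$ by

$$4\gamma=\int_0^\delta\big[1-(1+n_v)e^{-n_v}\big]dv,\qquad n_v=\frac{\theta v^2}{2k},$$

and choose $f_1=\max(\bar f-\gamma,0)$.

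We apply Eq. (10) to $\mu_\tau$ for each $\tau\in[0,\varepsilon]$. To make these intensities smooth, we add to every strength an independent variable with a smooth density on $[0,\kappa]$. By Eq. (3), this changes any threshold by at most $\kappa$. Removing wells cannot raise a threshold. Thus, for small $\kappa$ and large $N$, the right side of Eq. (10) is at most $\bar f+\gamma$.

Wells stronger than $f_1$ have not been removed. Hence Eq. (6) gives $n(1-v)\ge n_v$ for $0\le v\le\delta$. The interval $[1-\delta,1]$ then contributes at least $4\gamma$ to the left side of Eq. (10), and it follows that

$$\int_0^{\bar f}Q(m)\,dm\ge3\gamma .$$

The function $Q$ is nondecreasing and at most 1. So $\bar f\ge3\gamma$, which means that $f_1=\bar f-\gamma$. Moreover, $Q(m)\ge\gamma$ for all $m\ge\bar f-2\gamma$.

The inequality $1+n\le2e^{n/2}$ and the Cauchy–Schwarz inequality give $Q\le2(\mathbb Ee^{-n})^{1/2}$. Therefore $\mathbb Ee^{-n(m)}\ge\gamma^2/4$ for $m\ge\bar f-2\gamma$. Inserting this and Eq. (6) in Eq. (8), we find

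$$K(s)\ge\frac{\gamma^2}{8k}(s-\bar f+2\gamma)^2\quad(\bar f-2\gamma\le s\le f_1),\qquad \int_0^{f_1}K(s)\,ds\ge\frac{\gamma^5}{24k}.$$

Since $K$ is nondecreasing and the smoothing only increases strengths,

$$\frac{d\Phi}{d\tau}\le-\theta\int_0^{f_1}K(s)\,ds .$$

We integrate over $\tau$ and let $\kappa\to0$:

$$\Phi(\mu_\varepsilon)\le\bar f-\frac{\theta\gamma^5}{24k}\,\varepsilon. \tag{11}$$

Set $2c=\min(\gamma,\theta\gamma^5/24k)$. By Lemma 2 and Markov's inequality, $f_c$ is within $c\varepsilon/2$ of $\bar f$, and $\tilde{\mathcal F}$ is within $c\varepsilon/2$ of $\Phi(\mu_\varepsilon)$, except with probability $O(1/(\varepsilon\ln N))$. Equations (5) and (11) then give $f_c-f_0\ge c\varepsilon$. The upper bound in Eq. (4) is part of Theorem 1. ∎

The sum rule also applies to identical wells, for which $n(m)\ge(1-m)/k$. It gives

$$\mathbb Ef_c\ge1-2k+(1+2k)e^{-1/k}-o(1),$$

and the limit on the right is positive. With Theorem 1 and Lemma 2, this shows that $f_0$ stays bounded away from zero in that case too.

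## V. The mean-field model at arbitrary amplitude

We now take exactly the mean-field model of Ref. [4]: all wells have $s=1$, the couplings are $J_{ij}=1/N$ with $N\to\infty$, and the cycle is quasistatic. It is convenient to use $\ell=1/k$, so that $\ell_L<\ell_S$, and the functions

$$g(y)=y-1+e^{-y},\qquad h(y)=e^y-1-y,$$

$$B(w,b)=\int_0^b(w-y)e^{-y}dy=g(w)-e^{-b}h(b-w). \tag{12}$$

The critical force is $f_c=g(\ell_L)/\ell_L$ [4]. For $0<f<f_c$, define the positive lengths $w_S$, $\tilde\ell$ and $b$ by

$$g(w_S)=f\ell_S,\qquad B(\tilde\ell,2\tilde\ell)=f\tilde\ell,\qquad b=\min(w_S,2\tilde\ell). \tag{13}$$

Appendix C shows that, for $f_0<f<f_c$, the advance per cycle is the root in $(0,b-\ell_L)$ of

$$h(b-\ell_L-\Delta X)=e^{b}\,\ell_L\,(f_c-f). \tag{14}$$

The threshold is

$$f_0=f_c-\frac{e^{-b_0}}{\ell_L}\,h(b_0-\ell_L). \tag{15}$$

The length $b_0$ depends on how the ratio $k_S/k_L$ compares with

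$$r_*=\frac{\ell_L-1+(1+\ell_L)e^{-2\ell_L}}{2\ell_L-1+e^{-2\ell_L}} .$$

If $k_S/k_L\le r_*$, then $b_0=2\ell_L$. Otherwise $b_0$ is the root in $(\ell_L,2\ell_L)$ of

$$\frac{B(\ell_L,b_0)}{g(b_0)}=\frac{k_S}{k_L}. \tag{16}$$

For $k_S\to0$ we have $b=2\tilde\ell$, and these formulas reduce to those of Ref. [4]. The general solution has three consequences.

*The window is open at every amplitude.* Since $b_0>\ell_L$, Eq. (15) gives $f_0<f_c$ whenever $k_S<k_L$. For small amplitude, Eq. (16) gives $b_0-\ell_L\simeq\varepsilon g(\ell_L)/g'(\ell_L)$, and so

$$f_c-f_0\simeq\frac{\ell_Lf_c^2}{8\sinh^2(\ell_L/2)}\;\varepsilon^2. \tag{17}$$

No well is weaker than $f$ here, so the mechanism of Sec. II is absent. Instead, free sites slide forward on softening, and some of them are captured by wells. The captured fraction and the distance they gain are each of order $\varepsilon$.

*The threshold saturates.* For $k_S\le r_*k_L$, the threshold equals its value at $k_S=0$. Sites captured too far ahead are pulled back out of their wells on stiffening, so further softening has no effect on $f_0$. For example, $k_L=2$ gives a plateau for all $k_S\le3-e\approx0.28$.

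*The onset is linear.* Differentiating Eq. (14) at $f_0^+$ gives

$$\frac{d\Delta X}{df}=\frac{\ell_L+e^{-b_0}(b_0-\ell_L)\,db/df}{e^{-\ell_L}-e^{-b_0}},$$

which is finite and positive. The exponent at $f_0$ is thus $\beta=1$ for every amplitude, the value known for mean-field depinning in cusped potentials [13]. As $f\to f_c$, the advance tends to $b-\ell_L$ with a square-root singularity.

## VI. Discussion and connection with related phenomena

Comparing Eqs. (4) and (17) shows that the small-amplitude law depends on the disorder. In the fully connected model, any admixture of uniformly distributed strengths changes the width of the window from order $\varepsilon^2$ to order $\varepsilon$. Models with identical wells may therefore underestimate the effect of weak environmental cycles.

Lemma 1 is related to shakedown theory, which asks when a cycled elastoplastic structure stops accumulating plastic strain. Peigney has given sufficient conditions for shakedown under time-dependent moduli [14]. Our argument needs a necessary condition, and obtains it from the ordering of trajectories.

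Strict inequalities between thresholds are usually proved by the enhancement method of Aizenman and Grimmett [15]. We borrow its strategy of interpolating between two models and bounding a derivative. Its local modifications are hard to carry out when load is conserved. For activated random walks, a related conservative model, strict monotonicity was posed as an open problem in Ref. [16]. In our proof, Eqs. (8) and (9) take the place of those modifications.

Our argument also bears on the criticality at $f_0$. Suppose that sites can only hop forward from well to well, as in Ref. [9]. A configuration is then arrested exactly when $F_i^L\le\min\{s,(s-\varepsilon f)/(1-\varepsilon)\}$ at every site. The arrested states are those of an uncycled problem with modified strengths. This supports the proposal that the static exponents at $f_0$ and $f_c$ agree, but does not prove it.

## VII. Summary and conclusions

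We have proved that cycling the stiffness lowers the threshold of a large pinned interface in every dimension, at every amplitude and at every rate. For narrow wells with a uniformly distributed component of strengths, the reduction is bounded above and below by multiples of the amplitude. For identical wells in mean field, we have obtained the threshold and the advance per cycle for all $k_S$.

Several questions remain open. On a finite-dimensional lattice we have not proved $f_0<f_c$ for strictly identical wells, nor for the wells of finite width simulated in Ref. [4]. Theorem 2 locates the threshold, but gives neither a size-independent lower bound on $\Delta X$ nor its critical exponent. Finally, the proof needs nonnegative couplings, so it does not cover the Eshelby kernel of the yielding problem.

## Appendix A: Dynamics in a given sample

**Ordering.** The new position of a site is nondecreasing in its old position at fixed target. It is also nondecreasing in the target. Indeed, a well that fails to stop a site moving toward $w$ also fails if the target is moved farther away in the same direction. Since $w_i$ is nondecreasing in $f$ and in every $x_j$, ordered configurations remain ordered. This is Middleton's no-passing property [17], here with time-dependent $k$.

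**Existence of $\Delta X$.** After a step, each site is within $1/k_S$ of its target. Thus $x(t+1)=Jx(t)+O(1)$. The matrix $J$ strictly contracts vectors of zero mean, so the width of the interface stays bounded. Also, $\min_ix_i$ never decreases, because $f\ge0$.

Start from $x=0$, let $T$ be the period, and put $a_p=\lfloor\min_ix_i(pT)/M\rfloor$. Ordering and periodicity give $a_{p+q}\ge a_p+a_q$. Hence

$$\Delta X=M\lim_{p\to\infty}a_p/p=M\sup_pa_p/p$$

exists, and it vanishes exactly when the trajectory is bounded. Any other initial configuration lies between two translates of $x=0$ by multiples of $M$, so it has the same $\Delta X$. Finally, $\Delta X$ is nondecreasing in $f$, which defines $f_0$.

**Proof of Lemma 1.** The trajectory is bounded, so we may set $\underline x_i=\liminf_tx_i(t)$. Suppose that $F_i^L(\underline x)>0$. Because $k(t)\le k_L$, there is $y>\underline x_i$ such that $w_i(t)\ge y$ at all late times. Then $x_i(t+1)\ge\min\{x_i(t),y\}$, so $x_i(t)$ eventually approaches $\underline x_i$ monotonically from below.

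The site always stops short of its target, and hence in a well. A bounded interval contains finitely many wells. The site therefore ends up staying in one well at $\underline x_i$, with

$$k(t)[w_i(t)-\underline x_i]\le s$$

at all late times. Taking lower limits along the times when $k=k_L$, and along those when $k=k_S$, gives $F_i^L(\underline x)\le s$ and $F_i^S(\underline x)\le s$. ∎

**Proof of Theorem 1.** The configuration of Lemma 1 is a barrier at $k_L$, so $f_0\le\mathcal F$.

Conversely, let $x$ be a barrier at $k_L$ and drive $\mathcal F$. For $f\le(1-\varepsilon)\mathcal F$ and any $k\in[k_S,k_L]$,

$$f+k\nabla^2x_i\le\frac{k}{k_L}\big(\mathcal F+k_L\nabla^2x_i\big)\le\phi_i(x_i).$$

No site of $x$ moves forward in a step, whatever the value of $k$. By ordering, a trajectory that starts behind $x$ stays behind it. Hence $f_0\ge(1-\varepsilon)\mathcal F$. Both arguments also hold for $\varepsilon=0$, where they give $f_c=\mathcal F$. ∎

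## Appendix B: Estimates for the static threshold

Here $k=k_L$. We use two properties of the couplings. The total coupling across any division of the sites into two nonempty sets is at least $J_0$. The sum over spanning trees of the product of their couplings is at least $J_0^N$.

**Proof of Lemma 2.** We use the influence inequality of Bourgain, Kahn, Kalai, Katznelson and Linial, in the form valid for general product spaces [18]. Consider an event of probability $p$ that depends on $N$ independent, identically distributed variables. The influence of a variable is the probability, over the others, that it can change the outcome. The inequality states that some variable has influence at least $c'p(1-p)\ln N/N$, with $c'$ universal. Its use together with symmetry follows Ref. [19].

Take as variables the landscapes of the $N$ sites, and let $p(f)=\mathbb P(\mathcal F\ge f)$. By translation invariance all influences are equal. The wells of site $j$ can change the outcome only if $0<m\le2$. By Eq. (7),

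$$\int df\;\mathbb P(0<m\le2)=2/N .$$

It follows that

$$\mathbb E|\mathcal F-\operatorname{median}\mathcal F|=\int\min(p,1-p)\,df\le\frac{4}{c'\ln N}. \tag{B1}$$

We next compare periods. A barrier at $f\ge0$ has $k\nabla^2x_i\le2$. Sum this over the sites lying at or below a given height. The terms internal to that set cancel, so the gap to the next occupied height is at most $2N/(kJ_0)$. The total extent of the barrier is thus at most $2N^2/(kJ_0)$, which is below $M/4$ for large $N$.

Let $p_0(f)$ be the probability that a given interval of heights of length $M/2$ contains a barrier. It is the same for all periods $M'\in[M,eM]$. Up to a translation by a multiple of $M'$, every barrier lies in one of the 11 intervals $[qM/4,(q+2)M/4]$ with $q=0,\dots,10$. Therefore

$$p_0(f)\le\mathbb P(\mathcal F_{M'}\ge f)\le11\,p_0(f).$$

So $\mathcal F_{M''}$ reaches the median of $\mathcal F_{M'}$ with probability at least $1/22$, and vice versa. By Eq. (B1) and Markov's inequality, the two medians differ by $O(1/\ln N)$. A further use of Eq. (B1) gives the lemma. ∎

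**Proof of Lemma 3.** We count pinned states, in the spirit of Ref. [7]. Let $f=1-2\delta$ with $\delta\le1/8$, and suppose that $f_c\ge f$. At constant stiffness, the trajectory from $x=0$ is nondecreasing and bounded. Its limit satisfies $0\le F_i\le\phi_i(x_i)$.

Let $P$ be the set of sites with $F_i>0$, all of which sit in wells, and let $r=|P|$. Since $\sum_i(1-F_i)=2\delta N$, we have $r\ge3N/4$, and so $r-1\ge N/2$ for $N\geq4$.

Fix $P$ and one site $o\in P$, which we may place in $[0,M)$. The positions on $P$ determine the others through $F_i=0$. The wells have unit density and are independent between sites. The expected number of such states is therefore at most the volume of the admissible positions on $P$.

At fixed $x_o$, the map from positions to loads on $P\setminus\{o\}$ is affine. By the Schur complement formula, its Jacobian has absolute value

$$k^{r-1}\,\frac{\det(1-J)_{\{o\}^c}}{\det(1-J)_{P^c}}\ge k^{r-1}J_0^N .$$

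Here the numerator is the spanning-tree sum, by the matrix-tree theorem. The denominator is at most 1, by Hadamard's inequality.

The nonnegative variables $1-F_i$ lie in a simplex of volume $(2\delta N)^{r-1}/(r-1)!\le(4e\delta)^{r-1}$. Summing over at most $2^N$ sets $P$, and taking $4e\delta<k$, we obtain

$$\mathbb P(f_c\ge1-2\delta)\le M\,(2/J_0)^N(4e\delta/k)^{N/2}.$$

This tends to zero if $\delta$ is small enough. Since $f_c\le1$, the lemma follows. ∎

## Appendix C: Analytical solution of the mean-field model

As in Ref. [4], we work at $N=\infty$ and follow the equilibrium as $\ell$ changes. All sites share the target $w=X+f\ell$, where $X$ is the mean position. Force balance reads $\langle w-x\rangle=f\ell$. A well holds its site while it lies in $[w-\ell,w+\ell]$.

Place the origin at the farthest point that the rear edge $w-\ell$ has reached. The first well of each site beyond the origin is at an exponentially distributed position $y$. Each site is either in that well or free at $w<y$. If the pinned sites are exactly those with $y\le b$, the balance is $f\ell=B(w,b)$.

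We start at $\ell_S$ with $b=w=w_S$, which satisfies the balance by Eq. (13). This state is admissible, because $f<f_c$ implies $w_S<\ell_S$. We follow it through one cycle. In each stage $\langle w-x\rangle$ increases with $w$, so the equilibrium is stable and has no jumps.

**1. Stiffening without forward release.** At first $b=w_S$ stays fixed and $w$ decreases. If the front edge $w+\ell$ reaches $w_S$, the foremost sites are pulled out of their wells and return to $w$. They meet no other well on the way, because $w>0$. From then on $b=w+\ell$, and the balance becomes $g(b)=\ell(f+1-e^{-b})$. It gives

$$\frac{db}{d\ell}=\frac{f+1-e^{-b}}{1-(1+\ell)e^{-b}}>0,$$

so $b$ keeps decreasing as $\ell$ does.

This stage ends when the rear edge returns to the origin, that is, when $w=\ell$. This happens at the root $\ell_*$ of $\Gamma(\ell)=f$, where

$$\Gamma(\ell)=B\big(\ell,\min(w_S,2\ell)\big)/\ell .$$

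The root is unique in $(0,w_S)$. Indeed, $\Gamma(0^+)=0$ and $\Gamma(w_S)=f\ell_S/w_S>f$, and both branches of $\Gamma$ increase. For the branch with upper limit $2\ell$, the derivative is $[1-(1+2\ell+2\ell^2)e^{-2\ell}]/\ell^2>0$.

The function $B(\ell,b)$ decreases in $b$ for $b>\ell$. Hence $\ell_*\le\tilde\ell$, with equality when $2\ell_*\le w_S$. At the end of the stage, therefore, $b=\min(w_S,2\ell_*)=\min(w_S,2\tilde\ell)$, as in Eq. (13).

**2. Stiffening with forward release.** This stage occurs if $\ell_*>\ell_L$. Put $\sigma=w-\ell$. Assume for the moment that $w$ increases and that $w<b\le w+\ell$, so that $b$ stays fixed.

A fraction $1-e^{-\sigma}$ of the sites has been released. These sites see new, exponentially distributed wells beyond $\sigma$, and they contribute $(1-e^{-\sigma})g(\ell)$ to $\langle w-x\rangle$. The other sites contribute $e^{-\sigma}B(\ell,b-\sigma)$. Using Eq. (12), the balance is

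$$D(\ell)\equiv g(\ell)-f\ell=e^{-b}h(b-w). \tag{C1}$$

We now verify the assumptions. The function $D$ is convex, vanishes at 0, and equals $\ell_L(f_c-f)>0$ at $\ell_L$. It is therefore positive and increasing for $\ell\ge\ell_L$. By Eq. (C1), $w$ increases as $\ell$ decreases, and it stays below $b$.

For the front edge, consider $E(\ell)=D(\ell)-e^{-2\tilde\ell}h(\ell)$. It vanishes at 0 and at $\tilde\ell$. Between these points it is convex, since $E''=e^{-\ell}-e^{\ell-2\tilde\ell}\ge0$. Thus $E\le0$ there, and

$$e^{-b}h(b-w)=D(\ell)\le e^{-2\tilde\ell}h(\ell)\le e^{-b}h(\ell).$$

This gives $b-w\le\ell$, so no further site is pulled backward. At $\ell=\ell_L$ the origin has advanced by $\sigma$, and Eq. (C1) is Eq. (14) with $\Delta X=\sigma$.

**3. Softening.** Let $p$ be the pinned fraction. Each well carries a load of at most 1, so $f\le p$. The balance gives $dw/d\ell=f/p\le1$. The rear edge therefore does not advance, the front edge does, and no site is released.

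Every occupied well lies within $w_S$ of the new origin. When $w$ reaches $w_S$, measured from that origin, the pinned sites are again exactly those with $y\le w_S$. By Eq. (13) this happens at $\ell=\ell_S$. The initial state is thus recovered, translated by $\sigma$, or with no translation if stage 2 did not occur.

**Threshold.** The system advances exactly when $\ell_*>\ell_L$, that is, when $w_S>\ell_L$ and $f>\Gamma(\ell_L)$. As $f$ grows, $w_S$ grows and $\Gamma(\ell_L)$ does not increase. There is therefore a single threshold, which satisfies

$$f_0\ell_L=B(\ell_L,b_0),\qquad b_0=\min(w_S,2\ell_L),\qquad g(w_S)=f_0\ell_S .$$

The first relation is Eq. (15). If $w_S<2\ell_L$, dividing it by the third gives Eq. (16). The opposite case occurs when $k_S/k_L\le B(\ell_L,2\ell_L)/g(2\ell_L)=r_*$.
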